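\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Coherent quantum magnetism via dark-state Rydberg dressing near F\"orster resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg dressing near a F\"orster resonance yields spin interactions whose optimized ratio to the induced decay rate is $\Omega/2\gamma$, where $\Omega$ is the Rabi frequency and $\gamma$ the Rydberg linewidth. We show that frustration-free magnets can exceed this value parametrically. In our scheme the resonant Rydberg-pair state is populated only in proportion to the energy of the simulated magnet. At low energies the figure of merit then scales as $|\Delta|/\gamma$, where $|\Delta|\gg\Omega$ is the laser detuning. We derive this result from the many-atom Hamiltonian, for arbitrary nearest-neighbour spin couplings and with constants that are independent of the system size. One laser and a ladder of microwave transitions suffice to realize a gapped Haldane chain whose ground state is exactly decoupled from nearest-neighbour Rydberg interactions. Its spin couplings scale as the square root of the Rydberg fraction, which we show to be optimal.
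\end{abstract}

\maketitle

The characteristic features of a quantum magnet usually reside in its lowest-lying states. The gap, string order and edge spins of the Haldane phase \cite{haldane} are well-known examples. All of them appear in the Affleck-Kennedy-Lieb-Tasaki (AKLT) chain \cite{aklt}, which is frustration-free: its ground state minimizes the energy of every bond separately.

Rydberg dressing \cite{henkel,pupillo,glaetzle} provides tuneable spin interactions between trapped atoms \cite{jau,zeiher,steinert}. Its performance is set by the ratio of the interaction $V$ to the decay rate $\bar\gamma=P\gamma$ caused by a Rydberg fraction $P$. Van Bijnen and Pohl \cite{bijnen} raised this ratio from $\Omega^2/(2|\Delta|\gamma)$ to $\Omega/2\gamma$ by dressing near a F\"orster-induced potential well, and such interactions have since been observed \cite{hollerith}. A two-colour extension strengthens the interaction but has the same optimal ratio, up to molecular overlap factors \cite{barbier}. A related pair resonance occurs in three-level dressing \cite{gaul}. Spins encoded directly in Rydberg levels \cite{moegerle} are not limited by $\Omega$, but decay at the full rate $\gamma$.

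Here, we show that weakly dressed atoms can gain a further factor of order $|\Delta|/\Omega$ in the low-energy states of frustration-free magnets. The scheme builds on two earlier ideas. A pair resonance can exclude one ground-state configuration of a few atoms at little cost in decay \cite{shao}, and global spin rotations turn a single dissipative two-atom constraint into the full set of AKLT constraints \cite{zhou}. We obtain a coherent many-body Hamiltonian, bound its decay rate in terms of its energy, and prove a matching limit for general driving fields. The gain is an analogue of spectral gap amplification in quantum algorithms \cite{somma,zlokapa}.

\emph{Basic setup} -- We consider $N$ atoms at fixed lattice positions, each with $d$ ground states and a Rydberg state $|r\rangle$. Laser and microwave fields define $d$ dressed spin states and one excited state $|e\rangle$ per atom. In the frame that follows these states, the Hamiltonian is
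\begin{align}
\hat H(t)&=-\Delta\sum_i|e\rangle\langle e|_i+\sum_{i<j}U_{ij}\,\hat n_i(t)\hat n_j(t),\label{H}\\
|r_i(t)\rangle&=\sqrt{1-\varepsilon^2\langle b_i|b_i\rangle}\,|e\rangle+\varepsilon|b_i(t)\rangle ,\label{r}
\end{align}
with $\hat n_i=|r_i\rangle\langle r_i|$ and $\varepsilon\ll1$. The spin vector $|b_i(t)\rangle$, of norm at most one, specifies the superposition that carries the Rydberg admixture. The fields that produce any given $|b_i(t)\rangle$ are constructed in \cite{suppl}.

As in the figure-of-merit analysis of Ref.~\cite{bijnen}, we describe the potential well by a single pair level, $U_{ij}=U_0$, for neighbouring atoms. We allow for a finite-range tail $U_{ij}=u_{ij}U_0$ with $\sum_j|u_{ij}|\le1/12$, summed over non-neighbours. The pair detuning $\delta=2\Delta-U_0>0$ is small, and the Rabi frequencies are of order $\Omega\equiv\varepsilon|U_0|$.

The drive contains finitely many tones, which may differ between sublattices,
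\begin{equation}
|b_i(t)\rangle=\sum_fe^{ift}|b_{i,f}\rangle,\qquad f=\alpha_fU_0+\beta_f\delta .\label{tones}
\end{equation}
We take $|\alpha_f|<1/12$ and $|\beta_f|<1/2$, with every $2\beta_f$ an integer multiple of one irrational number $\kappa$. These conditions exclude accidental resonances.

\emph{Rydberg dressing} -- The mechanism can be seen on a single bond with a constant unit vector $|b\rangle$. Equation~(\ref{H}) couples the bright state $|bb\rangle$ to $|ee\rangle$ with strength $g=|U_0|\varepsilon^2$. This admixes a pair amplitude $\eta=g/\delta$ and shifts the bright state by
\begin{equation}
V=g^2/\delta=\Omega\,\varepsilon\,\eta .\label{V}
\end{equation}
Its Rydberg fraction is $P\approx\varepsilon^2+\eta^2$. The ratio $V/\bar\gamma$ peaks at $\eta=\varepsilon$, which reproduces the value $\Omega/2\gamma$ of Ref.~\cite{bijnen}.

This optimum assumes that the bright state is occupied. If only a fraction $\rho$ of all bonds is bright, one expects $P\sim\varepsilon^2+\eta^2\rho$ instead, while $V$ still sets the excitation energies and their propagation. For $\rho\ll1$ it then pays to move much closer to the pair resonance. We therefore need a drive for which the magnetic ground state has no bright bonds. We also need to show that $\rho$ stays small, although Eq.~(\ref{H}) has many other states at the same energy.

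\emph{Effective spin interactions} -- Two tones can drive the pair resonance only if $\alpha_f+\alpha_{f'}=0$. Let $|\phi_{ij}^{\beta}\rangle$ be the sum of $|b_{i,f}\rangle|b_{j,f'}\rangle$ over all such pairs of tones with $\beta_f+\beta_{f'}=\beta$. Each of these vectors is coupled to $|ee\rangle$ at its own detuning $(1+\beta)\delta$. The leading spin Hamiltonian is thus
\begin{equation}
\hat H_*=V\sum_{\langle ij\rangle}\sum_\beta\frac{|\phi_{ij}^\beta\rangle\langle\phi_{ij}^\beta|}{1+\beta}.\label{Hstar}
\end{equation}

On a bipartite lattice this form covers every two-spin interaction $\hat h$, including XYZ and biquadratic couplings. Shift the lowest eigenvalue of $\hat h$ to zero and write $\hat h=\sum_{k=1}^{d^2}|\chi_k\rangle\langle\chi_k|$. For $0<\kappa<1/(2d^2)$, decompose $\sqrt{1+k\kappa}\,|\chi_k\rangle=\sum_l|a_{kl}\rangle|a'_{kl}\rangle$ and pick distinct numbers $\alpha_{kl}$. Drive $|a_{kl}\rangle$ on one sublattice with $(\alpha_f,\beta_f)=(\alpha_{kl},k\kappa)$, and $|a'_{kl}\rangle$ on the other with $(-\alpha_{kl},0)$. After an overall normalization of the tones, each bond term of Eq.~(\ref{Hstar}) is a fixed positive multiple of $V\hat h$. The model is frustration-free precisely when $\hat H_*$ has a zero-energy state, and such a state has no bright bonds.

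Our central result, proved in \cite{suppl}, is the following. Fix the lattice, the $u_{ij}$, the tone pattern $(b_{i,f},\alpha_f,\beta_f)$ and an integer $m\ge1$. Set $\theta=0$ if there is no tail and all $\alpha_f$ vanish, and $\theta=1$ otherwise. There are constants $\eta_0>0$ and $C$, independent of $N$, such that for all $\varepsilon\le\eta\le\eta_0$ there is a static, finite-range spin Hamiltonian $\hat H_{\rm s}$ with
\begin{equation}
\pm(\hat H_{\rm s}-\hat H_*)\le C\eta\hat H_*+C\theta g\varepsilon^2N .\label{res1}
\end{equation}
Moreover, let $|\psi\rangle$ be any spin state, with energy $\langle\hat H_*\rangle=\nu V$. Its exact evolution under Eq.~(\ref{H}) obeys
\begin{align}
\big\|\psi(t)-e^{-i\hat H_{\rm s}t}\psi\big\|^2&\le C(\eta\nu+\theta\varepsilon^2N),\label{res2}\\
\sum_i\langle\hat n_i\rangle_t&\le C(\varepsilon^2N+\eta^2\nu)\label{res3}
\end{align}
for all $0\le Vt\le\eta^{-m}$. The essential point is that $\eta$ may be held fixed as $\varepsilon\to0$.

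With the energy density $\rho=\nu/N\le1$, Eq.~(\ref{res3}) gives $\bar\gamma\le C\gamma(\varepsilon^2+\eta^2\rho)$. Choosing $\eta=\min(\varepsilon/\sqrt\rho,\eta_0)$, we obtain
\begin{equation}
\frac{V}{\bar\gamma}\ge c\,\min\left\{\frac{\Omega}{\gamma\sqrt\rho},\ \frac{|U_0|}{\gamma}\right\}\label{merit}
\end{equation}
with a constant $c>0$. The scaling of Refs.~\cite{bijnen,barbier} is recovered at $\rho\sim1$. At low energies it is replaced by $|U_0|/\gamma\approx2|\Delta|/\gamma$, which is independent of the laser intensity.

The many-body infidelity caused by decay is at most $N\int\bar\gamma\,dt$, whatever happens after the first decay event \cite{suppl}. For a fixed number of excitations, this error grows as $\gamma(\sqrt N/\Omega+N/|U_0|)$ per interaction time $1/V$, compared with $\gamma N/\Omega$ at $\eta=\varepsilon$.

\emph{Spin-1 Hamiltonian} -- AKLT magnets require only global fields. For spin $S$, let the fully polarized state precess about the $z$ axis,
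\begin{equation}
|b(t)\rangle=e^{i\kappa\delta t\hat S_z}|S_x=S\rangle,\qquad0<\kappa<1/(2S).\label{prec}
\end{equation}
This drive is realized exactly by a ladder of $2S$ constant microwave or radio-frequency couplings, with one laser connecting the end of the ladder to $|r\rangle$ \cite{suppl}. For $S=1$ in $^{87}$Rb, a candidate ladder is $|F,m_F\rangle=|2,-2\rangle$, $|1,-1\rangle$, $|1,0\rangle$, provided its transitions are resolved. The hyperfine splitting keeps the last two states far from the optical resonance.

We now take nearest-neighbour interactions, so that $\theta=0$. The product $|b(t)\rangle|b(t)\rangle$ always has total spin $2S$, and its Fourier components are the multiplet states $|2S,M\rangle$. Hence
\begin{equation}
\hat H_*=V\sum_{\langle ij\rangle}\sum_{M=-2S}^{2S}\frac{w_M}{1+M\kappa}|2S,M\rangle\langle2S,M|_{ij},\label{Haklt}
\end{equation}
where $w_M=2^{-4S}\binom{4S}{2S+M}$. For $S=1$ these weights are $(1,4,6,4,1)/16$.

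Since all weights are positive, Eq.~(\ref{res1}) shows that for $C\eta<1$ the ground states of $\hat H_{\rm s}$ are exactly those of the AKLT model. For the spin-1 chain its gap satisfies
\begin{equation}
E_{\rm gap}\ge\frac{(1-C\eta)\,\epsilon_{\rm A}}{16(1+2\kappa)}\,V .\label{gap}
\end{equation}
Here $\epsilon_{\rm A}>0$ is an $N$-independent lower bound on the gap of the sum of spin-2 bond projectors, whose existence was proved in Ref.~\cite{aklt}. A four-state ladder similarly gives the spin-$3/2$ AKLT state on the honeycomb lattice, for whose parent Hamiltonian a gap has been established with computer assistance \cite{pomata,lemm}.

For the ground state no expansion is needed. An AKLT state $|\Psi\rangle$ contains no bond of spin $2S$, and so Eq.~(\ref{r}) gives
\begin{equation}
\hat n_i\hat n_j|\Psi\rangle=\varepsilon^2|r_ir_j\rangle\langle b_ib_j|\Psi\rangle=0\label{dark}
\end{equation}
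on every bond. Neighbouring atoms are never simultaneously in the Rydberg state. Thus $\hat H(t)|\Psi\rangle=0$ for all $\varepsilon$, $\delta$ and $t$, and $|\Psi\rangle$ is an embedded eigenstate in the sense of Ref.~\cite{shiraishi}. This remains true if $U_0\hat n_i\hat n_j$ is replaced by any operator that acts only on doubly excited neighbours. The state is therefore unaffected by bond-length disorder and by the multitude of molecular curves near a F\"orster resonance.

On a spin-1 ring, $|\Psi\rangle$ is a singlet and every spin is maximally mixed. Then $P=\varepsilon^2/3$ exactly, and
\begin{equation}
\frac{V}{\bar\gamma}=3\eta\frac{|U_0|}{\gamma}=\frac{6\eta}{\varepsilon}\,\frac{\Omega}{2\gamma}.\label{gain}
\end{equation}
For an estimate, take the $43P_{3/2}$ well of Ref.~\cite{bijnen}, with $|U_0|\approx440\,$MHz and $\Omega=10\,$MHz. The conventional optimum has $V\approx5\,$kHz and $P\approx10^{-3}$. With $\eta=0.2$ we find $V\approx45\,$kHz and $P\approx1.7\times10^{-4}$, a gain of about 50. The smallest weight in Eq.~(\ref{Haklt}) equals the factor $1/16$ in the spin-1 exchange couplings of Ref.~\cite{bijnen}. Excitations add roughly $2\eta^2\rho$ to $P$, which halves the gain when about $1\%$ of the bonds carry spin 2. These are leading-order estimates. We have not evaluated $\eta_0$, and we have omitted molecular overlap factors \cite{barbier} for both schemes.

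\emph{Optimal scaling} -- Blockade dressing yields $V\sim\Omega P^{3/2}$, the scheme of Ref.~\cite{bijnen} yields $V\sim\Omega P$, and the present one yields $V\sim\Omega P^{1/2}$. The last exponent cannot be lowered.

To state this precisely, allow any number of Rydberg levels and arbitrary time-dependent single-atom fields whose ground-to-Rydberg coupling has norm at most $\Omega/2$. Let each atom have Rydberg-Rydberg interactions of any form and strength with at most $q$ others. Suppose that a solution $\Psi(t)$ has Rydberg fraction at most $P$ on every site. Suppose also that the ground-state block of the reduced density matrix of atom $j$ has all eigenvalues at least $\lambda\ge2qP$ throughout. Then the propagator $\hat{\mathcal U}$ satisfies \cite{suppl}
\begin{equation}
\big\|\hat{\mathcal U}(t)\hat O\Psi(0)-\hat O(t)\Psi(t)\big\|\le C_{q,\lambda}\sqrt P\,(1+\Omega t)\label{limit}
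\end{equation}
for every unit-norm operator $\hat O$ on the ground states of atom $j$. Here $\hat O(t)$ is $\hat O$ rotated by the ground-state fields on that atom alone. For small $P$, a local excitation therefore cannot leave its site in less than a time of order $1/(\Omega\sqrt P)$.

The AKLT chain has $\lambda\approx1/3$, and its excitations do spread on the time scale $1/V$. Indeed, $|\Psi\rangle$ contains the configuration $|{-1},0,1\rangle$. After applying $|1\rangle\langle-1|$ to the first of these spins, Eq.~(\ref{Haklt}) generates $|0,1,1\rangle$ at a rate proportional to $V$. No operator on the first spin alone can produce this configuration from $|\Psi\rangle$. Any such realization of the chain with small $P$ thus has $V\le C\Omega\sqrt P$, and Eq.~(\ref{prec}) attains this scaling.

\emph{Conclusion} -- The ratio $\Omega/2\gamma$ does not limit the low-energy dynamics of frustration-free magnets. Making their ground states dark to a pair resonance gives a figure of merit set by the depth of the molecular well, while the Rydberg fraction remains small. This should benefit spectroscopy of the Haldane gap and studies of magnon and edge-spin dynamics.

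There is no parametric gain at energy densities of order one, which includes the ground states of strongly frustrated models. We have also not improved state preparation, for which the protocols of Refs.~\cite{zhou,smith} are available. Finally, our bounds for excited states assume fixed atoms and one pair level. Extending them to the vibrational structure of the well is a natural next step.

\onecolumngrid
\section*{Supplemental Material}

We omit operator hats. The constants $c,C>0$ may change from line to line but never depend on $N$, $\varepsilon$ or $\eta$. We write $p_i=|e\rangle\langle e|_i$, $N_e=\sum_ip_i$ and $N_r=\sum_in_i$, and $\Pi$ projects onto the spin space $N_e=0$. Every site belongs to at least one and at most $q$ bonds. The derivation combines a local normal form, as used for prethermalization \cite{abanin}, with relative bounds of the kind used for frustration-free Hamiltonians \cite{bravyi}.

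\subsection*{A. Driving fields}

Let $W(t)=\exp[\vartheta(|b\rangle\langle e|-|e\rangle\langle b|)]$ with $\vartheta=\arcsin(\varepsilon\|b\|)/\|b\|$, so that $W|e\rangle=|r(t)\rangle$. Applying $W^\dagger$ to every atom turns the Rydberg state into a fixed vector $|r\rangle$ and the interaction into its usual form. The single-atom Hamiltonian becomes
\begin{equation}
h=-\Delta W^\dagger pW-iW^\dagger\dot W=-\Delta|r\rangle\langle r|+\varepsilon\sum_f\left[(\Delta+f)e^{ift}|b_f\rangle\langle r|+{\rm h.c.}\right]+O(g).
\end{equation}
The first expression defines the required fields exactly. Each $|b_f\rangle$ is a laser tone with Rabi frequency of order $\Omega$. The terms of order $g$ compensate light shifts and Raman couplings. In general, this requires separate optical access to the $d$ ground states and control of the couplings among them.

The drive (\ref{prec}) is simpler. Applying $e^{-i\kappa\delta tS_z}$ makes $|r\rangle$ constant and gives $h=-\Delta p+\kappa\delta S_z$. This operator has a nondegenerate spectrum for $|\Delta|>S\kappa\delta$, and $|r\rangle$ overlaps all its eigenvectors. Orthonormalizing $|r\rangle,h|r\rangle,h^2|r\rangle,\dots$ therefore yields a complete basis in which $h$ is tridiagonal. We identify the basis vectors after $|r\rangle$ with the hyperfine states of the ladder. The diagonal entries are then set by the detunings of the $2S+1$ fields, and the off-diagonal entries by their amplitudes. The squared optical Rabi frequency is
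\begin{equation}
4\left(\langle r|h^2|r\rangle-\langle r|h|r\rangle^2\right)=4\Delta^2\varepsilon^2(1-\varepsilon^2)+2S\kappa^2\delta^2\varepsilon^2=\Omega^2[1+O(\varepsilon)],
\end{equation}
since $\delta=|U_0|\varepsilon^2/\eta\le\varepsilon|U_0|$.

\subsection*{B. Local operators}

Let $\Phi_{ij}$ project onto the span of the $|\phi_{ij}^\beta\rangle$, and define
\begin{equation}
Q_{ij}=1-(1-p_i)(1-p_j)+\Phi_{ij},\qquad N_\phi=\sum_{\langle ij\rangle}\Phi_{ij},\qquad
\mathcal N=\sum_{\langle ij\rangle}Q_{ij}+\zeta N,\qquad\zeta=\theta\varepsilon^2/\eta\le1 .
\end{equation}
Each $Q_{ij}$ is a projector that commutes with every $p_k$. We have $\mathcal N\le N_\phi+qN_e+\zeta N$. On the spin space, $\mathcal N=N_\phi+\zeta N$ and $cVN_\phi\le H_*\le CVN_\phi$.

For a sum $X=\sum_\tau X_\tau$ of terms with supports $\Lambda_\tau$, set
\begin{equation}
\|X\|_\mu=\max_i\sum_{\tau:\,i\in\Lambda_\tau}e^{\mu|\Lambda_\tau|}\sup_t\|X_\tau(t)\| .
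\end{equation}
We say that $X$ has \emph{size} $x$ if $\|X\|_\mu\le Cx$. Only overlapping terms contribute to a commutator, and $|\Lambda|e^{-a|\Lambda|}\le1/(ea)$. Hence
\begin{equation}
\|[X,Y]\|_{\mu-a}\le\frac4{ea}\|X\|_\mu\|Y\|_\mu,\qquad
\frac1{k!}\|{\rm ad}_A^kX\|_{\mu-1}\le(4\|A\|_\mu)^k\|X\|_\mu ,\label{comm}
\end{equation}
where the second bound follows from the first with $a=1/k$. Commutator series thus converge geometrically for small $A$. We use these bounds a number of times that depends only on $m$, and start from a $\mu$ large enough that $\mu\ge1$ at the end.

We call a term \emph{dark} if $X_\tau=Q_\tau X_\tau Q'_\tau$ for two bond projectors $Q_\tau,Q'_\tau$ inside $\Lambda_\tau$. Products of dark terms are dark. A term of the form $p_iX_\tau p_j$ is dark once its support is enlarged to contain a bond at $i$ and one at $j$.

We write $X=\mathcal O(x)$ if $X$ is a sum of dark terms of size $x$ plus a sum of arbitrary terms of size $\zeta x$. Equation~(\ref{comm}) also holds when the arbitrary terms are weighted by $1/\zeta$, so $[\mathcal O(x),\mathcal O(y)]=\mathcal O(xy)$. For $X=\mathcal O(x)$ and unit vectors $\varphi,\chi$,
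\begin{equation}
|\langle\varphi|X|\chi\rangle|\le Cx\,\langle\mathcal N\rangle_\varphi^{1/2}\langle\mathcal N\rangle_\chi^{1/2},\qquad
|\langle[N_e,X]\rangle_\chi|\le Cx\,\langle N_e\rangle_\chi^{1/2}\langle\mathcal N\rangle_\chi^{1/2}.\label{form}
\end{equation}
For the dark part, these follow from the Cauchy-Schwarz inequality applied to
\[
\sum_\tau\|X_\tau\|\,\|Q_\tau\varphi\|\,\|Q'_\tau\chi\|\qquad\text{and}\qquad
\sum_\tau\sum_{i\in\Lambda_\tau}\|X_\tau\|\,\|p_i\chi\|\left(\|Q_\tau\chi\|+\|Q'_\tau\chi\|\right).
\]
The other part contributes at most $Cx\zeta N$ to the first bound, and at most $Cx\zeta\sum_i\|p_i\chi\|\le Cx(\zeta N\langle N_e\rangle_\chi)^{1/2}$ to the second.

\subsection*{C. Effective Hamiltonian}

\emph{Frequencies} -- Set $u_{ij}=1$ on bonds. We expand $n_i=p_i+\varepsilon x_i+\varepsilon^2y_i+\dots$, with $x_i=|e\rangle\langle b_i|+{\rm h.c.}$ and $y_i=|b_i\rangle\langle b_i|-\|b_i\|^2p_i$. Then $H=H_0+U_0\sum_{k\ge1}\varepsilon^kX_k$, where
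\begin{gather}
H_0=U_0K-\frac\delta2N_e,\qquad K=\sum_{i<j}u_{ij}p_ip_j-\frac{N_e}2,\\
X_1=\sum_{i\ne j}u_{ij}p_ix_j,\qquad X_2=\sum_{i\ne j}u_{ij}\left(p_iy_j+\tfrac12x_ix_j\right).
\end{gather}
For $\theta=0$, the vector $|r_ir_j\rangle$ lies in the range of $Q_{ij}$, so every $X_k$ and everything generated from them is dark. For either value of $\theta$, an operator of size $x\varepsilon^2/\eta$ that arises below is therefore $\mathcal O(x)$.

Split each term into harmonics $e^{i(\alpha'U_0+\beta'\delta)t}$. Split it further by inserting $p_k$ or $1-p_k$ on both sides, for all atoms within interaction range. This preserves darkness. Each resulting term changes $K$ and $N_e$ by definite amounts $k_\tau$ and $l_\tau$. With $\mathcal H_0=H_0-i\partial_t$, it satisfies
\begin{equation}
[\mathcal H_0,X_\tau]=\omega_\tau X_\tau,\qquad\omega_\tau=\alpha_\tau U_0+\beta_\tau\delta,\qquad
(\alpha_\tau,\beta_\tau)=(\alpha'+k_\tau,\ \beta'-l_\tau/2).
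\end{equation}
The labels $(\alpha_\tau,\beta_\tau)$ add under multiplication. Up to any fixed order they lie in a finite set that is independent of $N$, $\varepsilon$ and $\eta$. Since $\delta\le\eta_0|U_0|$, there are three kinds of terms for small $\eta_0$:
\begin{itemize}
\item \emph{Fast} terms have $\alpha_\tau\ne0$, and $|\omega_\tau|\ge c|U_0|$.
\item \emph{Slow} terms have $\alpha_\tau=0\ne\beta_\tau$, and $|\omega_\tau|\ge c\delta$.
\item \emph{Resonant} terms have $\alpha_\tau=\beta_\tau=0$. They conserve $N_e$, because $2\beta'\in\kappa\mathbb Z$ and $\kappa$ is irrational.
\end{itemize}

A Hermitian sum $Z$ of nonresonant terms is removed by the anti-Hermitian generator $A=-\sum_\tau Z_\tau/\omega_\tau$. Indeed $[\mathcal H_0,A]=-Z$, and so
\begin{equation}
e^{-A}(\mathcal H_0+Y+Z)e^A=\mathcal H_0+Y+[Y+Z/2,A]+\dots,\label{step}
\end{equation}
where the omitted terms are higher commutators of $Y$ and $Z$ with $A$. We truncate these series, and the expansion in $\varepsilon$, at a fixed order such that the remainders are $\mathcal O(g\eta^{m+2})$. The remainders are collected in an operator $R$, which keeps this order under later transformations. All retained terms have bounded range.

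\emph{Fast terms} -- Exciting or de-exciting one atom changes $K$ by a half-odd integer, up to a tail contribution of at most $1/12$. Each factor of $b_i$ shifts $\alpha_\tau$ by less than $1/12$. A term of order $\varepsilon$ or $\varepsilon^3$ contains one or three such flips and at most three factors of $b_i$. Its label $\alpha_\tau$ differs from a half-odd integer by less than $1/2$, so the term is fast.

We first remove $U_0\varepsilon X_1$. Each of its terms contains a spectator projector $p_i$. The generator $A_1$ is therefore dark, of size $\varepsilon$, and $A_1\Pi=X_1\Pi=0$. The second-order term becomes
\begin{equation}
Y_2=U_0\varepsilon^2X_2+\tfrac12U_0\varepsilon[X_1,A_1],
\end{equation}
which has size $g$. We next remove the fast part of $Y_2$ and the entire third-order term. This needs a generator $A_2$ of size $g/|U_0|=\varepsilon^2$, so $A_2=\mathcal O(\eta)$. We are left with $\mathcal H_0+Y'+Y''+R$. Here $Y'$ is the slow and resonant part of $Y_2$, and $Y''$ has size $g\varepsilon^2$, so $Y''=\mathcal O(g\eta)$.

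We claim that $Y'$ is dark. Every term of $Y_2$ has an excited atom on both sides, except for the creation or annihilation of a pair with no excited spectator. For such a creation term, $\alpha_\tau=u_{ij}-1-\alpha_f-\alpha_{f'}$. This vanishes only if $ij$ is a bond and $\alpha_f+\alpha_{f'}=0$. The surviving terms are proportional to $|ee\rangle\langle\phi_{ij}^\beta|$ and are dark as well. Hence $Y'=\mathcal O(g)$, and
\begin{equation}
Y'\Pi=U_0\varepsilon^2\sum_{\langle ij\rangle}\sum_\beta e^{-i\beta\delta t}|ee\rangle\langle\phi_{ij}^\beta|\,\Pi ,\label{pair}
\end{equation}
with frequencies $\omega=-(1+\beta)\delta$.

\emph{Remaining terms} -- We now apply Eq.~(\ref{step}) repeatedly, each time taking for $Z$ all retained nonresonant terms. If $Z=\mathcal O(z)$, then $A=\mathcal O(z/\delta)$ and the newly generated terms are $\mathcal O(gz/\delta)=\mathcal O(\eta z)$. After $m+2$ steps we have
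\begin{equation}
T^\dagger(H-i\partial_t)T=\mathcal H_0+D+R,\qquad D=\mathcal O(g),\qquad R=\mathcal O(V\eta^{m+1}).\label{normal}
\end{equation}
Here $D$ is resonant and of finite range, and $T(t)$ is a product of $m+4$ factors $e^A$ with $A=\mathcal O(\eta)$. Only the first of these $m+2$ steps contributes to $D$ beyond $\mathcal O(g\eta^2)$. Denoting resonant parts by a subscript $0$, we find
\begin{equation}
D=Y'_0+Y''_0-\sum_{\omega\ne0}\frac{Y'^{\dagger}_\omega Y'_\omega}{\omega}+\mathcal O(g\eta^2).
\end{equation}

Define $H_{\rm s}=\Pi D\Pi$. It is static, because $[\mathcal H_0,D]=0$ and $H_0\Pi=0$. By Eq.~(\ref{pair}), $\Pi Y'_0\Pi=0$. The sum over $\omega$ contributes exactly $H_*$, since pairs created on different bonds are orthogonal. On the spin space, $\pm Y''_0$ is bounded by $Cg\varepsilon^2N_\phi$ for $\theta=0$ and by $Cg\varepsilon^2N$ for $\theta=1$. By Eq.~(\ref{form}), the last term is bounded by $Cg\eta^2(N_\phi+\zeta N)$. Using $\varepsilon\le\eta$ and $g\eta^2=\eta V$, we obtain Eq.~(\ref{res1}).

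\subsection*{D. Dynamics and Rydberg population}

\emph{A positive conserved quantity} -- We first extend the bounds on $H_{\rm s}$ to states with excited atoms. Take the terms $D_\tau$ to be Hermitian and let $\Pi_\tau=\prod_{i\in\Lambda_\tau}(1-p_i)$. Each $D_\tau$ conserves $N_e$ and so commutes with $\Pi_\tau$. Since $1-\Pi_\tau\le\sum_{i\in\Lambda_\tau}p_i$, the operator $D'=\sum_\tau\Pi_\tau D_\tau$ satisfies $\pm(D-D')\le CgN_e$.

Both $D'$ and $N_\phi$ commute with every $p_i$. Consider a state with a definite set $I$ of excited atoms, and form a spin state by replacing these atoms with arbitrary fixed spins. Only terms that touch $I$ are affected. Hence $\langle D'\rangle$ changes by at most $Cg|I|$, and $\langle N_\phi\rangle$ by at most $q|I|$. In the new state $D'$ acts as $H_{\rm s}$. Equation~(\ref{res1}) and $g\varepsilon^2\theta=V\zeta$ therefore give, for small $\eta_0$ and on the whole Hilbert space,
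\begin{equation}
cVN_\phi-CV\zeta N-CgN_e\le D\le CV(N_\phi+\zeta N)+CgN_e .
\end{equation}
For a sufficiently large constant $C_1$ it follows that
\begin{equation}
G=D/V+C_1(N_e/\eta+\zeta N)\qquad\text{obeys}\qquad c\,\mathcal N\le G\le C(\mathcal N+N_e/\eta).\label{G}
\end{equation}
Moreover, $G$ commutes with $\mathcal H_0+D$, and $[R,G]=\mathcal O(V\eta^m)$. Under the evolution (\ref{normal}), Eq.~(\ref{form}) thus yields
\begin{equation}
\left|\frac{d}{dt}\langle G\rangle\right|\le CV\eta^m\langle\mathcal N\rangle\le CV\eta^m\langle G\rangle .\label{gron}
\end{equation}

\emph{Change of frame} -- Along a flow $d\chi/ds=\pm A\chi$ with $A=\mathcal O(\eta)$, Eq.~(\ref{form}) gives
\[
\left|\frac{d\langle\mathcal N\rangle}{ds}\right|\le C\eta\langle\mathcal N\rangle,\qquad
\left|\frac{d\langle N_e\rangle^{1/2}}{ds}\right|\le C\eta\langle\mathcal N\rangle^{1/2},\qquad
\left|\frac{d\langle\chi(0)|\chi(s)\rangle}{ds}\right|\le C\eta\langle\mathcal N\rangle_{0}^{1/2}\langle\mathcal N\rangle_{s}^{1/2}.
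\]
Integrating over the factors of $T$, we find for $\chi'=T\chi$ or $\chi'=T^\dagger\chi$ that
\begin{equation}
\langle\mathcal N\rangle_{\chi'}\le C\langle\mathcal N\rangle_\chi,\qquad
\langle N_e\rangle_{\chi'}^{1/2}\le\langle N_e\rangle_\chi^{1/2}+C\eta\langle\mathcal N\rangle_\chi^{1/2},\qquad
\|\chi'-\chi\|^2\le C\eta\langle\mathcal N\rangle_\chi .\label{frame}
\end{equation}

\emph{Rydberg population} -- Let $\chi(t)=T^\dagger(t)\psi(t)$ and $\nu'=\nu+\zeta N$. The initial spin state has $\langle\mathcal N\rangle\le C\nu'$ and $\langle N_e\rangle=0$. By Eq.~(\ref{frame}), $\chi(0)$ has $\langle\mathcal N\rangle\le C\nu'$ and $\langle N_e\rangle\le C\eta^2\nu'$, and hence $\langle G\rangle\le C\nu'$. Equations~(\ref{G}) and (\ref{gron}) then give $\langle\mathcal N\rangle_{\chi(t)}\le C\nu'$ for $Vt\le\eta^{-m}$.

Only $R$ changes $N_e$, so $|d\langle N_e\rangle_\chi^{1/2}/dt|\le CV\eta^{m+1}\sqrt{\nu'}$. Thus $\langle N_e\rangle\le C\eta^2\nu'$ holds in $\chi(t)$ over the same interval, and by Eq.~(\ref{frame}) also in $\psi(t)$. Equation~(\ref{r}) implies $n_i\le2p_i+2\varepsilon^2$. Since $\eta^2\zeta\le\varepsilon^2$, this proves Eq.~(\ref{res3}).

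\emph{Spin dynamics} -- The state $\varphi(t)=e^{-iH_{\rm s}t}\psi$ evolves under $H_0+D$. It conserves $\langle H_{\rm s}\rangle$, so Eq.~(\ref{res1}) gives $\langle\mathcal N\rangle_\varphi\le C\nu'$. Consequently
\begin{equation}
\left|\frac d{dt}\|\chi-\varphi\|^2\right|\le2|\langle\varphi|R|\chi\rangle|\le CV\eta^{m+1}\nu' .
\end{equation}
Together with Eq.~(\ref{frame}) at times $0$ and $t$, this gives $\|\psi(t)-\varphi(t)\|^2\le C\eta\nu'$, which is Eq.~(\ref{res2}). If the spins are prepared and read out in the frame defined by $T$, the squared error is only $C\eta^{m+1}Vt\,\nu'$.

\subsection*{E. Spontaneous decay}

Consider any Markovian decay with total jump-rate operator $\gamma N_r$. Let $\psi(t)$ be the lossless state and $\tilde\psi(t)$ the no-jump state, which evolves under $H-i\gamma N_r/2$. Define
\[
\mathcal E=\gamma\int_0^t\langle\psi|N_r|\psi\rangle dt',\qquad
p_{\rm d}=1-\|\tilde\psi\|^2=\gamma\int_0^t\langle\tilde\psi|N_r|\tilde\psi\rangle dt',\qquad
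a=2-2\,{\rm Re}\langle\psi|\tilde\psi\rangle .
\]
The equations of motion give $a=\gamma\int_0^t{\rm Re}\langle\psi|N_r|\tilde\psi\rangle dt'\le\sqrt{\mathcal Ep_{\rm d}}$. Also $a=p_{\rm d}+\|\psi-\tilde\psi\|^2\ge p_{\rm d}$, and so $p_{\rm d}\le a\le\mathcal E$. The fidelity with the lossless state is therefore at least $(1-a/2)^2\ge1-\mathcal E$.

\subsection*{F. Upper bound on dressed interactions}

We now prove Eq.~(\ref{limit}), with constants that depend only on $q$ and $\lambda$. Let $n_i$ project onto all Rydberg levels of atom $i$. The interactions are arbitrary Hermitian two-atom operators with $U_{ik}=n_in_kU_{ik}n_in_k$. We pass to the interaction picture with respect to all fields that act within the ground or Rydberg manifolds. This preserves the form of $U_{ik}$ and makes $O$ constant. The single-atom terms become $h_i=L_i+L_i^\dagger$, where $L_i=n_iL_i(1-n_i)$ and $\|L_i\|\le\Omega/2$.

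Let $\pi=\prod_k(1-n_k)$, with $k$ running over the interaction partners of atom $j$. For any operator $X$ on atom $j$, the product $\pi X$ commutes with all interactions. Define the positive matrix $\sigma$ on atom $j$ by ${\rm tr}(\sigma X)=\langle\Psi|\pi X|\Psi\rangle$. Since $[h_k,1-n_k]=L_k-L_k^\dagger$ and $\|L_k^\dagger\Psi\|\le\Omega\sqrt P/2$, we have
\begin{equation}
\dot\sigma=-i[h_j,\sigma]+\xi,\qquad\|\xi\|\le q\Omega\sqrt P .\label{sigma}
\end{equation}
The matrix $\sigma$ differs from the reduced density matrix of atom $j$ by a positive matrix of trace at most $qP$. Its ground and Rydberg blocks therefore obey $\sigma_{gg}\ge\lambda/2$, $\|\sigma_{rr}\|\le P$ and $\|\sigma_{rg}\|\le\sqrt P$. Equation~(\ref{sigma}) then gives $\dot\sigma_{rg}=-iL_j\sigma_{gg}+O(\Omega\sqrt P)$ and $\dot\sigma_{gg}=O(\Omega\sqrt P)$ in operator norm. For $B=\sigma_{rg}\sigma_{gg}^{-1}$ it follows that
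\begin{equation}
\|B\|\le C\sqrt P,\qquad\|\dot B+iL_j\|\le C\Omega\sqrt P .
\end{equation}

Now set $\tilde O=O+\pi BO$. Both of its terms commute with all interactions, the first because $O$ acts only on ground states. Only $h_j$ and the at most $q$ terms $h_k$ fail to commute with $\pi BO$. Hence
\begin{equation}
\left\|\partial_t\tilde O+i[H,\tilde O]-iL_jO(1-\pi)+iOL_j^\dagger\right\|\le C\Omega\sqrt P .
\end{equation}
Because $\|(1-\pi)\Psi\|\le\sqrt{qP}$ and $\|L_j^\dagger\Psi\|\le\Omega\sqrt P/2$, the vector $\tilde O(t)\Psi(t)$ solves the Schr\"odinger equation up to a term of norm $C\Omega\sqrt P$. Integrating in time and using $\|\tilde O-O\|\le C\sqrt P$ at both ends gives Eq.~(\ref{limit}).

\end{document}
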